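\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ssb}{\mathsf{b}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The instability threshold of Keller-Segel waves]{The absolute instability threshold and the point spectrum of travelling waves in a Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the travelling waves of a Keller-Segel model with logarithmic chemosensitivity and constant or sublinear consumption. For every diffusivity of the chemoattractant, small or not, we show that there is a single critical value of the chemotactic parameter. Below it, an exponential weight moves the essential spectrum into the open left half plane. Above it, the wave is absolutely unstable through one pair of non-real branch points. Large diffusivity destabilises every wave when consumption is constant, whereas for sublinear consumption the critical value grows like the square root of the diffusivity. For zero diffusivity we express the Evans function through Gamma functions. We deduce that, for zero and small diffusivity, the waves are spectrally stable right up to the critical value.
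\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Keller-Segel model}
We consider the nondimensionalised model
\begin{equation}\label{KS}
u_t=\e u_{xx}-wu^m,\qquad w_t=w_{xx}-\beta\left(\frac{wu_x}{u}\right)_x ,
\end{equation}
in which bacteria $w$ consume a chemical $u$ and move up its gradient \cite{KS}. For $0\le m<1$, $\beta>1-m$ and every $\e\ge0$ it has travelling waves, consisting of a front in $u$ and a pulse in $w$ \cite{NI,Wang}. Without a weight, these waves have unstable essential spectrum.

Davis, van Heijster and Marangell \cite{DHM1} proved that, for sufficiently small $\e$, the absolute spectrum enters the right half plane off the real axis as $\beta$ passes a value close to $1.6195(1-m)$. They left the point spectrum open. For $\e=m=0$, Harley et al.\ \cite{HHMPW} had found numerically a double eigenvalue at the origin and no other eigenvalue in a large part of the right half plane. The sequel \cite{DHM2} to \cite{DHM1} constructs the Jordan chain at the origin for small $\e$, but relies on that computation to rule out other eigenvalues. Real eigenvalues were considered in \cite{RB}. For $\e=0$, Li, Li, Wu and Zhang \cite{LLWZ} obtained spectral stability in a range of parameters by combining Evans function arguments with numerics. We have not been able to compare with \cite{LLWZ} in detail, and our result for $\e=0$ may overlap with theirs.

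We go beyond these works in two ways. First, we remove the smallness assumption on $\e$ from the main theorem of \cite{DHM1}. Second, for zero and small $\e$ we prove, without numerics, that there are no unstable eigenvalues below the threshold. We do not exclude non-zero eigenvalues when $\e$ is large; see \S\ref{S:out}.

The results are stated in \S\ref{S:setup}. In \S\ref{S:all} we treat the essential and absolute spectrum for all $\e\geq 0$. In \S\ref{S:zero} we compute the Evans function for $\e=0$, and in \S\ref{S:small} we pass to small $\e>0$.

\section{Set-up, definitions, and main results}\label{S:setup}
\subsection{Travelling wave solutions}
Let $0\le m<1$ and set
\[
n=1-m,\qquad B=\beta/n,\qquad K=B-1>0,\qquad \delta=\e/n\ge\e .
\]
Parabolic rescaling changes the wave speed $c>0$ and multiplies the spectrum by a positive constant. We therefore fix $c=K$ and put $z=x-Kt$. Along the wave, $w$ is a constant multiple of $u^\beta e^{-Kz}$, and the positive functions $a=nu'/u$ and $\rho=nwu^{-n}$ satisfy
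\begin{equation}\label{profile}
\e a'=\rho-\delta a^2-Ka,\qquad \rho'=K(a-1)\rho,\qquad w'=(Ba-K)w .
\end{equation}
The pair $(a,\rho)$ tends exponentially to $(1,K+\delta)$ as $z\to-\infty$ and to $(0,0)$ as $z\to\infty$ \cite{NI,Wang}. At $+\infty$ it is $O(e^{-\nu z})$ for every $\nu<K/\max(1,\e)$.

\subsection{The spectral problem}
Perturb $(u,w)$ by $e^{\lambda t}(p,q)$ and put $\phi=np/u$, $h=q/w-B\phi$. The linearisation of \eqref{KS} is
\begin{equation}\label{evp}
\begin{gathered}
(\lambda+\cA)\phi=-\rho h,\qquad \lambda w(h+B\phi)=(wh')',\\
\cA:=-\e\partial_z^2-(K+2\delta a)\partial_z+K\rho .
\end{gathered}
\end{equation}
With $k=\rho h$, $y=(\phi,k,\rho h')^T$ and $\pi=\phi'$, this reads
\begin{equation}\label{sys}
y'=Ny+\pi\mathbf e_1,\qquad \e\pi'=\mathbf r y-(K+2\delta a)\pi,
\end{equation}
where
\[
N=\begin{pmatrix}0&0&0\\0&K(a-1)&1\\ \lambda B\rho&\lambda&-a\end{pmatrix},\qquad \mathbf r=(\lambda+K\rho,\,1,\,0).
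\]
So we have a system $Y'=M(z,\lambda)Y$ of dimension four if $\e>0$, and of dimension three if $\e=0$. Up to the factor $n/u$ and a bounded change of variables, it is the system of \cite{DHM1}.

The spatial eigenvalues $\mu_i^+$ at $+\infty$ solve $\lambda=\mu^2+K\mu$ or $\lambda=\e\mu^2+K\mu$. The spatial eigenvalues $\mu_i$ at $-\infty$ are the roots of
\begin{equation}\label{P}
P(\lambda,\mu):=(\lambda-\alpha)(\lambda-b)-C\lambda=(\lambda-L)(\lambda-b)-Cb,
\end{equation}
where
\begin{gather*}
\alpha(\mu)=\e\mu^2+(K+2\delta)\mu-K(K+\delta),\qquad b(\mu)=\mu(\mu+1),\\
C=(K+1)(K+\delta),\qquad L(\mu)=\alpha(\mu)+C .
\end{gather*}
Both families are numbered by decreasing real part.

\subsection{Spectral stability: Background and definitions}
We use the framework of \cite{San,SS}. Let $\varpi>0$ be a weight such that $\vartheta=\varpi'/\varpi$ is smooth and monotone, equals $\theta$ for $z\le-1$, and equals $\nu$ for $z\ge1$. In the notation of \cite{DHM1}, $\nu_-=\theta-1/n$ and $\nu_+=\nu$.

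The spectrum consists of those $\lambda$ for which $\partial_z-M(\cdot,\lambda):H^1_\varpi\to L^2_\varpi$ is not invertible. The essential spectrum is the part where this operator is not Fredholm of index zero. Thus $\lambda$ lies outside the essential spectrum exactly when no $\mu_i$ has real part $-\theta$, no $\mu_i^+$ has real part $-\nu$, and equally many spatial eigenvalues lie to the right of these two lines. The remaining spectrum consists of eigenvalues. Their algebraic multiplicity is the total length of the Jordan chains, and equals the order of the zero of the Evans function \cite[\S\S3--4]{San}.

For large real $\lambda$, two spatial eigenvalues at each end have positive real part. The absolute spectrum is therefore the union of
\[
\sigma^-_{\rm abs}=\{\lambda:\Re\mu_2=\Re\mu_3\}\quad\text{and}\quad\sigma^+_{\rm abs}=\{\lambda:\Re\mu_2^+=\Re\mu_3^+\}.
\]
A point of $\sigma_{\rm abs}^-$ with $\mu_2=\mu_3$ is called a branch point.

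\begin{definition}
A weight is \emph{stabilising} if the weighted essential spectrum does not meet $\{\Re\lambda\ge0\}$. The wave is \emph{spectrally stable} if, for some stabilising weight, $0$ is the only eigenvalue with $\Re\lambda\ge0$.
\end{definition}

The eigenvalues with $\Re\lambda\ge0$ are the same for all stabilising weights.

\subsection{Main results}
\begin{thm}\label{T1}
Let $0\le m<1$. There is a continuous function $\e\mapsto\beta_c(\e,m)\in[1-m,\infty)$ on $[0,\infty)$ such that the following hold for all $\e\ge0$, $c>0$ and $\beta>1-m$.
\begin{enumerate}
\item If $\beta<\beta_c$, then a stabilising weight exists and the absolute spectrum lies in the open left half plane. The origin is an eigenvalue of geometric multiplicity one and algebraic multiplicity two.
\item If $\beta\ge\beta_c$, then no weight is stabilising. The rightmost points of the absolute spectrum are exactly two non-real branch points $\lambda_*,\bar\lambda_*$. We have $\Re\lambda_*=0$ if $\beta=\beta_c$, and $\Re\lambda_*>0$ if $\beta>\beta_c$.
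\item We have $\beta_c(\e,m)\ge(1-m)(3-\e)/2$. For constant consumption, $\beta_c(\e,0)=1$ for all $\e\ge7$, so that every wave is then absolutely unstable. For $0<m<1$,
\[
\beta_c(\e,m)\sim4\left(\frac{m}{1+m}\right)^{3/2}\sqrt{(1-m)\e}\qquad\text{as }\e\to\infty .
\]
\end{enumerate}
\end{thm}

The threshold is determined by the explicit quartic \eqref{H} below. By \cite{DHM1}, $\beta_c(0,m)\approx1.6195(1-m)$, so Theorem \ref{T1} contains the main theorem of that paper for $m<1$. The case $m=1$ is covered by Remark \ref{R:m1}. Parts (1) and (2) also show that there is never a remnant instability in the sense of \cite{FHSS}: a stable absolute spectrum always comes with a stabilising weight.

\begin{thm}\label{T2}
Let $0\le m<1$ and $\beta_0>1-m$. There is $\e_0=\e_0(m,\beta_0)>0$ such that, for all $0\le\e<\e_0$, $c>0$ and $\beta\ge\beta_0$, the wave is spectrally stable if and only if $\beta<\beta_c(\e,m)$.
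\end{thm}

In particular, for $\e=0$ this equivalence holds for every $\beta>1-m$. Note that $\e_0$ does not shrink as $\beta$ approaches the threshold.

\section{Arbitrary diffusivity of the chemoattractant}\label{S:all}
\subsection{Set-up}
The dispersion curves at $+\infty$ avoid $\{\Re\lambda\geq0\}$ exactly when
\begin{equation}\label{nu}
0<\nu<K/\max(1,\e).
\end{equation}
They then lie in a half plane $\Re\lambda\le-\gamma<0$, and so does $\sigma^+_{\rm abs}$. It remains to study
\[
\Lambda(\theta):=\sup\{\Re\lambda: P(\lambda,-\theta+i\xi)=0\text{ for some }\xi\in\R\}.
\]

\begin{lemma}\label{L:real}
For real $\lambda\ge0$ the $\mu_i$ are real and simple, and $\mu_3\le-1<\mu_2$. Moreover, $\Re\mu_3<-\theta<\Re\mu_2$ for all complex $\lambda$ with $\Re\lambda>\Lambda(\theta)$.
\end{lemma}
\begin{proof}
We have $P(0,\cdot)=\alpha b$, and $\alpha$ is negative at $0$ and at $-1$. This settles $\lambda=0$. Let $\lambda>0$, and let $b_-<-1$ and $b_+>0$ solve $b=\lambda$. Then $P(\lambda,b_\pm)=-C\lambda<0$ and $P(\lambda,-1)=\lambda(\lambda+\delta-\e)>0$. The leading coefficient in $\mu$ is positive. So there is one root in each of $(b_+,\infty)$, $(-1,b_+)$, $(b_-,-1)$ and, if $\e>0$, in $(-\infty,b_-)$.

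As $\lambda\to+\infty$ no root stays bounded, so $\mu_2\to\infty$ and $\mu_3\to-\infty$. No root crosses the line $\Re\mu=-\theta$ while $\Re\lambda>\Lambda(\theta)$, which gives the last claim.
\end{proof}

Fix $s\in\R$ and write $\mu=-\theta+i\xi$, $X=\xi^2$, $\eta=2\theta-1$ and $d=K+2\delta-2\e\theta+\eta$. Then $\Im b=-\eta\xi$ and $\Im(L-b)=d\xi$. Put
\begin{align*}
\ell&=s-\Re L=s+\delta\eta-\e\theta^2-K(1-\theta)+\e X,\\
v&=s-\Re b=s+\theta(1-\theta)+X,\\
\tau&=\ell+v,\qquad Q=\ell v+C(v-s)=Q_0+Q_1X+\e X^2 .
\end{align*}
A subscript $0$ denotes the value at $X=0$. We have
\[
Q_0=P(s,-\theta),\qquad Q_1=s-\alpha(-\theta)+\e\,(s-b(-\theta)).
\]
Our main tool is the Hurwitz-type polynomial
\begin{equation}\label{H}
H(X)=\tau^2Q+X(\ell d+C\eta)(vd-C\eta)=\tau^2Q+X(F_1+\e dX)(F_2+dX),
\end{equation}
where $F_1=\ell_0d+C\eta$ and $F_2=v_0d-C\eta$. Note that $F_1+F_2=\tau_0d$.

Write $\Delta=(L-b)^2/4+Cb=(x_1+ix_2)^2$ with $x_1\ge0$. The two roots $\lambda$ of \eqref{P} have real parts $s-\tau/2\pm x_1$. Since
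\[
\tfrac14\tau^2-\Re\Delta=Q+\tfrac14d^2X,\qquad \Im\Delta=\xi\left(\tfrac12(v-\ell)d-C\eta\right),
\]
we obtain
\[
H=\tau^2\left(\tfrac14\tau^2-\Re\Delta\right)-(\Im\Delta)^2=\left(\tfrac14\tau^2-x_1^2\right)(\tau^2+4x_2^2).
\]
Hence both roots satisfy $\Re\lambda<s$ if and only if $\tau>0$ and $H>0$. If both satisfy $\Re\lambda\le s$, then $\tau\ge0$ and $H\ge0$, and $H=0$ if one of them has real part $s$.

The top coefficients of $H=\sum H_iX^i$ are
\[
H_4=\e(1+\e)^2,\qquad H_3=(1+\e)^2Q_1+2\e(1+\e)\tau_0+\e d^2 .
\]
If $Q_1>0$, then $\tau$ and $H$ are positive for large $X$, locally uniformly in $s$, $\theta$ and the parameters. This includes $\e=0$, where $H_3=Q_1$. Roots with $\Re\lambda\ge s$ are thus confined to a compact set of $(\lambda,\xi)$, and we get an openness property:
\begin{itemize}
\item[(O)] If $Q_1>0$ and all roots with $\Re\mu=-\theta$ have $\Re\lambda<s$, then $\Lambda<s$ at $\theta$ and at all nearby values of $(\theta,K,\e,\delta)$.
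\end{itemize}
Taking $s$ large shows that $\Lambda$ is finite. It is lower semicontinuous in $(\theta,K,\e,\delta)$, being a supremum of continuous functions. For $\theta\notin[0,1]$ we have $b(-\theta)>0$, so the second form of \eqref{P} gives
\begin{equation}\label{outside}
\Lambda(\theta)>\max\{L(-\theta),b(-\theta)\}>0 .
\end{equation}
In particular, $s_*:=\min_\theta\Lambda(\theta)$ exists.

\subsection{The weighted essential spectrum and the absolute spectrum}
Suppose $\Lambda(\theta)\le s$. A \emph{contact} is a zero $(\lambda,\mu)$ of $P$ with $\Re\lambda=s$ and $\Re\mu=-\theta$.

\begin{lemma}\label{L:contact}
If $s\ge0$ and $\Lambda(\theta)\le s$, then $Q_1>0$, and there is at most one contact up to complex conjugation.
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$ we have $\alpha(-\theta)<0$ and $b(-\theta)\le0$, so $Q_1>0$. For other $\theta$ this follows from \eqref{outside}. Also $\tau_0\ge0$, $Q_0\ge0$ and $H\ge0$ on $[0,\infty)$. In particular $H_3>0$.

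We claim that $H$ has at most one zero in $[0,\infty)$. Positive zeros have even order. Two distinct ones would force $H=H_4(X-X_1)^2(X-X_2)^2$, and so $H_3<0$. Suppose next that $H(0)=\tau_0^2Q_0=0$. Then $H_1=\tau_0^2Q_1+F_1F_2\ge0$, and there are two cases.

If $\tau_0=0$, then $F_2=-F_1$, so $F_1=F_2=0$. Hence $H=(1+\e)^2X^2Q+\e d^2X^3>0$ for $X>0$.

If $\tau_0>0$ and $Q_0=0$, then $\tau_0dF_i=F_i^2+F_1F_2\ge-\tau_0^2Q_1$ for $i=1,2$. Therefore
\[
H_2=2(1+\e)\tau_0Q_1+\e\tau_0^2+dF_1+\e dF_2\ge(1+\e)\tau_0Q_1>0,
\]
and again $H>0$ for $X>0$. The claim follows.

At a zero $X>0$ we have $\tau>0$. So each of $\xi=\pm\sqrt X$ gives at most one contact, and the two are conjugate. At $X=0$ the quadratic $P(\cdot,-\theta)$ is real, so its roots with real part $s$ form one real root or one conjugate pair.
\end{proof}

By Lemmas \ref{L:real} and \ref{L:contact} and (O), a weight is stabilising if and only if \eqref{nu} holds and $\Lambda(\theta)<0$.

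\begin{prop}\label{P:abs}
We have $\sigma_{\rm abs}^-\subset\{\Re\lambda\le s_*\}$. If $s_*\ge0$, then $\sigma_{\rm abs}^-$ meets the line $\Re\lambda=s_*$ in exactly two points, which are non-real conjugate branch points. If $s_*\le0$, then every minimiser of $\Lambda$ lies in $(0,1)$.
\end{prop}
\begin{proof}
The inclusion follows from Lemma \ref{L:real}. Let $s=s_*\ge0$ and let $\theta$ be a minimiser. By (O) there is a contact $(\lambda_*,\mu_*)$. On the half plane $\Re\lambda\ge s_*$ we have $\Re\mu_3\le-\theta\le\Re\mu_2$. By Lemma \ref{L:contact}, both inequalities are strict except possibly at $\lambda_*$ and $\bar\lambda_*$.

Suppose $\Re\mu_3(\lambda_*)<-\theta$. Then $\Re\mu_3<-\theta$ on the whole half plane. By the compactness noted before (O), if $\theta'>\theta$ is close to $\theta$, then no root with $\Re\lambda\ge s_*$ has $\Re\mu=-\theta'$. Then (O) gives $\Lambda(\theta')<s_*$, a contradiction. Taking $\theta'<\theta$ excludes $\Re\mu_2(\lambda_*)>-\theta$ in the same way.

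Thus $\Re\mu_2=\Re\mu_3=-\theta$ at $\lambda_*$. By Lemma \ref{L:real}, $\lambda_*$ is not real. So $\mu_*$ is the only root of $P(\lambda_*,\cdot)$ on the line $\Re\mu=-\theta$, and $\mu_2=\mu_3=\mu_*$.

For the last claim, use \eqref{outside} and $\Lambda(0)\ge L(0)>0$. The value $\theta=1$ is excluded because $P(0,-1)=0$, while contacts at a minimiser have non-real $\lambda$.
\end{proof}

\subsection{Dependence on the chemotactic parameter}
For the rest of the paper we take $s=0$ and $0<\theta<1$. Then $v>0$, $\ell+C>0$ and $Q=v(\ell+C)$. Where $\tau>0$ we may write
\begin{equation}\label{HJ}
H=\tau^2\left[v(\ell+C)-XJ(J+d)\right],\qquad J:=\frac{C\eta-vd}{\tau}.
\end{equation}

\begin{lemma}\label{L:easy}
Let $\tau_0(\theta)>0$. If $F_1(\theta)=0$, then $\Lambda(\theta)<0$. If $\theta\le1/2$ or $F_1(\theta)\le0$, then $\Lambda(\theta')<0$ for some $\theta'\in(1/2,1)$.
\end{lemma}
\begin{proof}
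If $F_1=0$, then $H=\tau^2Q+\e d^2X^2(\tau_0+X)>0$, and (O) gives the first claim. The function $\tau_0$ is concave in $\theta$ and $\tau_0(1)=\delta-\e\ge0$, so $\tau_0>0$ on $[\theta,1)$. Moreover,
\[
F_1(\tfrac12)=-\left(\tfrac\e4+\tfrac K2\right)(K+2\delta-\e)<0,\qquad F_1(1)=(\delta-\e)(K+1+2\delta-2\e)+C>0 .
\]
So $F_1$ has a zero $\theta'\in(1/2,1)$ with $\theta'\ge\theta$.
\end{proof}

\begin{prop}\label{P:mono}
Fix $\e$ and $\delta$. If $s_*(K_2)\le0$ and $0<K_1<K_2$, then $s_*(K_1)<0$.
\end{prop}
\begin{proof}
Take $\theta\in(0,1)$ with $\Lambda(\theta)\le0$ at $K_2$. A dot denotes $\partial_K$. Since $\dot\ell=\dot\tau=-(1-\theta)<0$, we have $\tau_0>0$ at $K_1$. By Lemma \ref{L:easy} we may assume that $\eta>0$ and that $F_1>0$ at $K_1$. Since $\e\le\delta$,
\[
d\ge K+\delta(1-\eta)+\eta\ge K+\min(1,\delta).
\]
Hence $\dot d/d<\dot C/C$, so $r:=d/C$ is positive and decreasing in $K$.

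We show that $H(X)>0$ at $K_1$ for every $X\ge0$. There $\ell d+C\eta\ge F_1>0$, so by \eqref{H} we need only consider $X>0$ with $\eta>vr$ at $K_1$. For such $X$, the function $J/C=(\eta-vr)/\tau$ is positive and strictly increasing on $[K_1,K_2]$. Put
\[
\Psi=\frac{XJ(J+d)}{v(\ell+C)}=\frac Xv\cdot\frac JC\cdot\frac{J+d}{1+\ell/C}=\frac Xv\cdot\frac JC\cdot\frac{\eta+\ell r}{\tau}\cdot\frac{C^2}{\ell+C}.
\]
Where $\ell\ge0$, the quantity $J+d$ increases and $1+\ell/C$ decreases. So $\Psi$ is strictly increasing there.

Where $\ell<0$ we use the last expression. First,
\[
\partial_K\frac{\eta+\ell r}{\tau}=\frac{\ell\dot r\tau-\dot\ell(\eta-vr)}{\tau^2}>0 .
\]
Second, $-\ell\le K(1-\theta)+\delta(1-\theta)^2\le C/2$, so that
\[
\partial_K\log\frac{C^2}{\ell+C}=\frac{2\dot C}{C}-\frac{\dot C+\dot\ell}{\ell+C}>0 .
\]
Thus $\Psi$ is strictly increasing on all of $[K_1,K_2]$. By \eqref{HJ}, $\Psi(K_1)<\Psi(K_2)\le1$, which means $H(X)>0$ at $K_1$. Now apply (O).
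\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $K_c=\sup\{K:s_*(K)<0\}$, with $K_c=0$ if the set is empty, and put $\beta_c=n(K_c+1)$.

\subsubsection{The threshold}
If $\Lambda(\theta)\le0$, then $\tau_0\ge0$, and so $K(1-\theta)\le\delta+1/4$. As $K\to\infty$ under this constraint, $\eta\to1$, the values of $\ell,v,\tau$ at $X=1$ stay bounded, $d=O(K)$ and $C\sim K^2$. Hence $H(1)\sim-C^2<0$, which shows that $K_c$ is finite.

Proposition \ref{P:mono} gives $s_*<0$ for $K<K_c$ and $s_*>0$ for $K>K_c$. If $K_c>0$, then $s_*(K_c)\le0$ by lower semicontinuity of $\Lambda$, and $s_*(K_c)\ge0$ by (O). The same two properties show that $K_c$ is upper and lower semicontinuous in $\e$. With Proposition \ref{P:abs}, this proves (1) and (2), apart from the statement on the origin.

\subsubsection{The eigenvalue at the origin}
By \eqref{profile}, $\cA a=K\rho$ and $\cA(za)=Kz\rho-2\rho+Ka$. So \eqref{evp} is solved up to $O(\lambda^2)$ by
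\[
(\phi,h)=(a,-K)+\lambda(\phi_1,h_1),\qquad \phi_1=-za/K,\quad h_1=z-2/K .
\]
This is the Jordan chain of \cite{DHM2}, which comes from translation and change of speed. It lies in the space defined by any stabilising weight.

For every element of $H^1_\varpi$, the flux $wh'=u^n\rho h'/n$ tends to zero at both ends, because $u^n=O(e^z)$ at $-\infty$, $\theta<1$ and $\nu>0$. Hence $h$ is constant on the kernel. After subtracting a multiple of $(a,-K)$ we have $\cA\phi=0$. The roots of $\alpha$ are positive or less than $-1$, so $\phi\to0$ at both ends. The maximum principle gives $\phi=0$, so the kernel is one-dimensional.

A third element of the chain would require $\int w(h_1+B\phi_1)\,dz=0$. This condition is unaffected by adding kernel elements to $(\phi_1,h_1)$, since $\int w'\,dz=0$. It fails, because
\[
\int w(h_1+B\phi_1)\,dz=-\frac1K\int(2w+zw')\,dz=-\frac1K\int w\,dz\ne0 .
\]

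\subsubsection{Bounds on the threshold}
We have $\tau_0(1/2)=(1-\e-2K)/4$. So Lemma \ref{L:easy} gives $K_c\ge(1-\e)/2$, which is the first claim in (3).

Let $m=0$ and $\e=\delta\ge7$, and suppose $\Lambda(\theta)\le0$. Then
\[
0\le\tau_0=(1-\theta)\bigl(\theta-K-\e(1-\theta)\bigr).
\]
Take $X=1/(1+\e)\le1/8$. The last inequality gives $1-\theta\le X$, and hence
\[
v\le2X,\quad\ell\le1,\quad\tau\le9/8,\quad0<d\le3,\quad\eta\ge3/4 .
\]
Thus $J\ge2(C-1)/3$. Since $C\ge7$, \eqref{HJ} yields
\[
H/\tau^2<X\left[2(C+1)-\tfrac49(C-1)^2\right]\le0,
\]
a contradiction. So $K_c=0$.

\subsubsection{Large diffusivity}
Let $0<m<1$, $t=\delta^{-1/2}\to0$ and $K=\kappa/t$ with $\kappa>0$ fixed. Put $\hat\ell=\eta-n\theta^2+nX$ and $\hat d=2(1-n\theta)$. Uniformly on compact sets of $(\theta,X)$ where $\hat\ell>0$,
\begin{gather*}
\frac\tau\delta=\hat\ell-\kappa t(1-\theta)+O(t^2),\qquad \frac{J+d}\delta=\hat d+\kappa t\Bigl(1+\frac\eta{\hat\ell}\Bigr)+O(t^2),\\
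\frac\ell C=\frac{t\hat\ell}\kappa+O(t^2),\qquad r=\frac{t\hat d}\kappa+O(t^2).
\end{gather*}
Substituting in \eqref{HJ} gives $H/(\tau C\delta)=G_0+tG_1+O(t^2)$, where
\begin{align*}
G_0&=v\hat\ell-X\eta\hat d=\bigl(X-\theta(1-\theta)\bigr)\bigl(nX-\eta+n\theta^2\bigr),\\
G_1&=\kappa^{-1}v(\hat\ell^2+X\hat d^2)-\kappa\bigl(v(1-\theta)+X\eta+X\eta^2/\hat\ell\bigr).
\end{align*}
The two roots of $G_0$ in $X$ coincide exactly when $\theta=\theta_m:=1/(1+m)$. They then equal $X_m:=m/(1+m)^2$, and
\[
G_1(\theta_m,X_m)=\frac{8mX_m^2}\kappa-\frac\kappa{2(1+m)} .
\]
This is positive for $\kappa<\kappa_*:=4(m/(1+m))^{3/2}$ and negative for $\kappa>\kappa_*$.

Let $\kappa<\kappa_*$ and $\theta=\theta_m$. Then $G_0=n(X-X_m)^2$, so $H>0$ on any bounded range of $X$ once $t$ is small. For $X\ge1$ and small $t$ we have $\tau\ge\ell\ge n\delta X$. This gives $XJ(J+d)\le O(1)\,C$, whereas $v(\ell+C)\ge XC$. So $H>0$ for all $X\geq0$, and $K<K_c$.

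Let $\kappa>\kappa_*$, and suppose $\Lambda(\theta_t)\le0$ along a sequence $t\to0$ with $\theta_t\to\theta$. From $\tau_0\ge0$ we get $\eta-n\theta^2\ge0$, so both roots of $G_0(\theta,\cdot)$ are non-negative. From $H\ge0$ we get $G_0(\theta,X)\ge0$ for all $X>0$. Hence the roots coincide and $\theta=\theta_m$. At $X=\theta_t(1-\theta_t)$ the term $G_0$ vanishes, so $H<0$ for small $t$, a contradiction.

Therefore $K_c\sim\kappa_*\sqrt\delta$, which completes the proof of Theorem \ref{T1}. \qed

\begin{remark}[Linear consumption]\label{R:m1}
For $m=1$ take $c=\beta$ and $\phi=p/u$. The dispersion relation at $-\infty$ is again \eqref{P}, now with $L=\e\mu^2+(\beta+2\e)\mu$, $b=\mu^2$ and $C=\beta(\beta+\e)$. On the line $\Re\mu=0$, with $s=0$, the same computation gives $\tau=(1+\e)X$ and
\[
H=X^3\left[(1+\e)^2(\e X+C)+\e(\beta+2\e)^2\right].
\]
At $\lambda=0$ we have $\mu_2=\mu_3=0$. So, for all $\e\ge0$ and $\beta>0$, the absolute spectrum meets the closed right half plane exactly at the origin.
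\end{remark}

\section{Zero diffusivity of the chemoattractant}\label{S:zero}
\subsection{Set-up}\label{SS:Evans}
Consider a three-dimensional system $Y'=M(z,\lambda)Y$ whose coefficients converge exponentially as $z\to\pm\infty$. Let $Y^+$ be the solution with $e^{-\mu_3^+z}Y^+$ tending to an eigenvector at $+\infty$. Let $Z^-$ be the solution of $Z'=-ZM$ with $e^{\mu_3z}Z^-$ tending to a left eigenvector at $-\infty$. The Evans function is $E=Z^-Y^+$. For a stabilising weight, its zeros in $\Re\lambda\ge0$ are the eigenvalues.

Since $\mu_3^+$ and $\mu_3$ have the smallest real parts, $Y^+$ and $Z^-$ are given by Volterra equations. For example, $W=e^{\mu_3z}Z^-$ solves
\[
W(z)=W(-\infty)-\int_{-\infty}^zW(\zeta)\bigl(M(\zeta)-M_-\bigr)e^{(M_--\mu_3)(\zeta-z)}\,d\zeta,
\]
where $M_-=M(-\infty)$, and the matrix exponential grows at most polynomially. So $E$ depends continuously on $\mu_3$, $\mu_3^+$, the eigenvectors and $M$, provided $M$ converges uniformly with uniform exponential tails. This remains true at a branch point.

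\subsection{The Evans function}
Let $\e=0$ and $0<K\le K_c$. Let $\Re\lambda\ge0$, or let $\lambda$ be close to $0$. By Proposition \ref{P:abs}, either $\Re\mu_3<\Re\mu_2$ or $\lambda$ is a branch point. In both cases all roots with the smallest real part equal $\mu_3$, so $\mu_3$ is continuous. Put
\[
\sigma=\frac{K-\sqrt{K^2+4\lambda}}2,\quad \sa_i=\frac{\mu_i-\sigma}K,\quad \ssb_1=2-\frac{2\sigma}K,\quad \ssb_2=2+\frac{\lambda-K\sigma}{K^2}.
\]

\begin{prop}\label{P:Evans}
Up to a non-vanishing factor,
\begin{equation}\label{E}
E(\lambda)=\frac{\Gamma(\ssb_1)\,\Gamma(\ssb_2)\,\Gamma(1+\sa_1-\sa_3)\,\Gamma(1+\sa_2-\sa_3)}{\Gamma(\sa_1)\,\Gamma(\sa_2)\,\Gamma(\ssb_1-\sa_3)\,\Gamma(\ssb_2-\sa_3)} .
\end{equation}
\end{prop}
\begin{proof}
Here $\rho=Ka$ and $a=1/(1+e^{Kz})$. With $g=\phi/a$, the first equation of \eqref{evp} gives $h=g'-(K+\lambda/K)g$. The second becomes
\[
P_+(\partial_z)g+e^{-Kz}P(\lambda,\partial_z)g=0,\qquad P_+(\mu)=(K\mu-K^2-\lambda)(\mu^2-K\mu-\lambda).
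\]
The roots of $P_+$ are $\sigma$, $K-\sigma$ and $K+\lambda/K$. The solution corresponding to $Y^+$ is $g=\sum_{j\ge0}g_je^{(\sigma-jK)z}$ with $g_0=1$ and
\[
\frac{g_{j+1}}{g_j}=-\frac{P(\lambda,\sigma-jK)}{P_+(\sigma-(j+1)K)}=-\frac{(j+\sa_1)(j+\sa_2)(j+\sa_3)}{(j+1)(j+\ssb_1)(j+\ssb_2)} .
\]
That is, $g=e^{\sigma z}\,{}_3F_2(\sa_1,\sa_2,\sa_3;\ssb_1,\ssb_2;-e^{-Kz})$.

Suppose no two $\sa_i$ differ by an integer. The connection formula \cite[Eq.~16.8.8]{DLMF} states that, for $z<0$, $g=\sum_iC_ie^{\mu_iz}f_i(e^{Kz})$, where the $f_i$ are analytic with $f_i(0)=1$, and
\[
C_3=\frac{\Gamma(\ssb_1)\Gamma(\ssb_2)\Gamma(\sa_1-\sa_3)\Gamma(\sa_2-\sa_3)}{\Gamma(\sa_1)\Gamma(\sa_2)\Gamma(\ssb_1-\sa_3)\Gamma(\ssb_2-\sa_3)} .
\]
In the variables $(g,g',g'')$, the left eigenvector for $\mu_3$ acts as $(\partial_z-\mu_1)(\partial_z-\mu_2)$. Therefore
\[
E=\lim_{z\to-\infty}e^{-\mu_3z}(\partial_z-\mu_1)(\partial_z-\mu_2)g=K^2(\sa_1-\sa_3)(\sa_2-\sa_3)C_3,
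\]
which is $K^2$ times \eqref{E}. The differences $\mu_i-\mu_j$ are unbounded as $\lambda\to\infty$, so only countably many $\lambda$ were excluded. The formula extends to them by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{T2} for $\e=0$}
The theorem follows from Theorem \ref{T1} and the next proposition. We include $K=K_c$ for use in \S\ref{S:small}.

\begin{prop}\label{P:zeros}
For $\e=0$ and $0<K\le K_c$, the only zero of $E$ with $\Re\lambda\ge0$ is a double zero at the origin.
\end{prop}
\begin{proof}
Take $\theta\in(0,1)$ with $\Lambda(\theta)\le0$. Since $\tau_0=(1-\theta)(\theta-K)\ge0$, we have $K<1$. For $\Re\lambda\ge0$ we have $\Re\sigma\le0$, $\Re\mu_3<0$ and $\Re\mu_2>-1$. So every argument in \eqref{E}, other than $\sa_1$ and $\sa_2$, has positive real part. Hence $E=0$ if and only if $\mu_1$ or $\mu_2$ equals $\sigma-jK$ for an integer $j\ge0$. We use $\lambda=\sigma^2-K\sigma$ to examine each $j$.

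\emph{The case $j=0$.} We have $P(\lambda,\sigma)=-B\lambda\sigma$, which vanishes only at $\lambda=0$, and does so to order two. There $(\mu_1,\mu_2,\mu_3)=(K,0,-1)$. So $\sa_2$, and with it $E$, has a double zero.

\emph{The case $j=1$.} For $\mu=\sigma-K\neq0$ we have $\lambda=\mu(\mu+K)$ and
\[
P(\lambda,\mu)=\mu\left[(K-1)\lambda-2K^2(\mu+1)\right].
\]
If this vanishes, then $\Re\mu\le-1$ because $K<1$. So $\mu$ is neither $\mu_1$ nor $\mu_2$.

\emph{The case $j\ge2$.} It suffices to show that $\Re\mu_2>-2K$. This is clear if $K\ge1/2$. For $K<1/2$ we find $\theta\le2K$ with $\Lambda(\theta)<0$. We have
\[
F_1(\theta)=K\left[2\theta^2+(3K-1)\theta-2K\right].
\]
If $2/7\le K<1/2$, then $F_1(K)=K^2(5K-3)<0$ and $F_1(2K)=K^2(14K-4)\ge0$. Lemma \ref{L:easy} applies at a zero $\theta\in(K,2K]$.

If $K<2/7$, take $\theta=2K$. Then $\tau_0=K(1-2K)$, $v_0=2\tau_0$, $\ell+C=3K^2$, $d=5K-1$ and $F_2=K(8K-1)(1-3K)$. Hence
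\[
H/K^2=3X^3+12\tau_0X^2+15\tau_0^2X+6\tau_0^3-(4-14K)(F_2X+dX^2).
\]
For $K\le1/8$ we have $F_2\le0$ and $d<0$, so $H>0$. For $1/8<K<2/7$ we have
\[
F_2\le(8K-1)\tau_0,\qquad d\le8K-1,\qquad(4-14K)(8K-1)<1 .
\]
The subtracted term is then at most $\tau_0X+X^2$. Since $\tau_0\ge3/32>1/12$, again $H>0$.
\end{proof}

\section{Small diffusion}\label{S:small}
\subsection{Set-up}
In this section $K$ ranges over a compact subset of $(0,\infty)$, and $0<\e\le\delta$ are small. Constants are uniform in these parameters.

For $\e=\delta=0$, the line $\rho=Ka$ is a normally attracting critical manifold of \eqref{profile}. By Fenichel's theorem \cite{Fen} it persists as an invariant graph $a=\rho/K+O(\delta)$, smooth in $\rho$ and the parameters. This graph contains both equilibria and the wave. On it, $\rho$ solves a scalar equation that is a regular perturbation of $\rho'=(\rho-K)\rho$. Normalise $\rho(0)=K/2$. Then $(a,\rho)$ converges uniformly to the profile of \S\ref{S:zero} as $\delta\to0$, with uniform exponential tails, and $a'$ is uniformly bounded.

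If $K<K_c$, Lemma \ref{L:easy} allows us to choose a stabilising weight with $\theta\in(1/2,1)$ and $\nu=K/2$. Then $\vartheta$ is bounded below by a positive constant. Norms and inner products below are those of $L^2(\varpi^2dz)$.

\begin{lemma}\label{L:hf}
For small $\delta$ and $K<K_c$, the eigenvalues with $\Re\lambda\ge0$ are uniformly bounded.
\end{lemma}
\begin{proof}
An eigenfunction has $\phi\ne0$ and satisfies
\[
(\lambda+\cA)\phi=-k,\qquad \lambda(k+B\rho\phi)=(\partial_z+a)\bigl(\partial_z+K(1-a)\bigr)k .
\]
Integration by parts gives
\[
\Re\langle\cA\phi,\phi\rangle=\e\|\phi'\|^2+\int\left[K\rho+(K+2\delta a)\vartheta+\delta a'-\e(\vartheta'+2\vartheta^2)\right]|\phi|^2\varpi^2\,dz .
\]
For small $\delta$ the bracket is at least some $\gamma>0$. Therefore
\begin{equation}\label{coer}
\e\|\phi'\|^2+\gamma\|\phi\|^2\le|\langle\phi,k\rangle| .
\end{equation}
Testing the second equation with $k$ and using $\Re\lambda\ge0$, we get
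\[
|\lambda|\|k\|^2+\|k'\|^2\lesssim\|k\|\|k'\|+\|k\|^2+|\lambda|\|\phi\|\|k\| .
\]
For large $|\lambda|$ this yields $\|k\|\lesssim\|\phi\|$ and $\|k'\|\lesssim|\lambda|^{1/2}\|\phi\|$. By \eqref{coer}, also $\e\|\phi'\|\lesssim\|\phi\|$. Finally, test the first equation with $k$ and move one derivative onto $k$:
\[
|\lambda||\langle\phi,k\rangle|\lesssim(\e\|\phi'\|+\|\phi\|)(\|k'\|+\|k\|)+\|k\|^2\lesssim|\lambda|^{1/2}\|\phi\|^2 .
\]
Together with \eqref{coer}, this gives $\gamma\lesssim|\lambda|^{-1/2}$.
\end{proof}

For bounded $\lambda$ we now remove the fast direction from \eqref{sys}. We seek a row vector $R(z,\lambda)$ with
\[
\e R'+KR=\mathbf r-2\delta aR-\e R(N+\mathbf e_1R).
\]
Consider the Banach space of continuous functions that converge as $z\to\pm\infty$ at a fixed small exponential rate. On this space $(\e\partial_z+K)^{-1}$, which is convolution with $\e^{-1}e^{-Kz/\e}\mathbf 1_{z>0}$, is uniformly bounded. The contraction principle therefore gives a solution $R$ that is uniformly bounded in this space and analytic in $\lambda$. Since $\mathbf r$ is uniformly Lipschitz in $z$, we have $R-\mathbf r/K\to0$ uniformly as $\delta\to0$.

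With $\chi=\pi-Ry$, the system \eqref{sys} becomes triangular:
\[
y'=(N+\mathbf e_1R)y+\chi\mathbf e_1,\qquad\e\chi'=-(K+2\delta a+\e R\mathbf e_1)\chi .
\]
The operator in the $\chi$-equation is invertible on the weighted space, because its coefficient is $K+O(\delta)$ and $\e$ is small. So the eigenvalues, with their multiplicities, are those of the three-dimensional system $y'=(N+\mathbf e_1R)y$. Its spatial eigenvalues are $\mu_1,\mu_2,\mu_3$ at $-\infty$ and $\mu_1^+,\mu_2^+,\mu_3^+$ at $+\infty$. Its matrix converges, uniformly and with uniform exponential tails, to the matrix $N+\mathbf e_1\mathbf r/K$ of the case $\e=0$.

\subsection{Proof of Theorem \ref{T2} for $\e>0$}
If $\beta\ge\beta_c$, there is no stabilising weight by Theorem \ref{T1}. Suppose the converse fails for arbitrarily small $\e$. Then there are $\e_j\to0$, values $\beta_0/n-1\le K_j<K_c(\e_j)$, and eigenvalues $\lambda_j\ne0$ with $\Re\lambda_j\ge0$. By the continuity of $K_c$ and Lemma \ref{L:hf}, we may assume that $K_j\to K\in(0,K_c(0)]$ and $\lambda_j\to\lambda$.

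Let $E_j$ be the Evans functions of the reduced systems, and let $E$ be that of the limit system. We have $\mu_3(\lambda_j)\to\mu_3(\lambda)$, even if $\lambda$ is a branch point, and likewise for $\mu_3^+$. The limit matrices are similar to companion matrices, so their eigenvectors are unique up to scaling. By \S\ref{SS:Evans}, after normalising the eigenvectors and passing to a subsequence, $0=E_j(\lambda_j)\to E(\lambda)$. Proposition \ref{P:zeros} forces $\lambda=0$.

Near the origin, $\mu_3$ and $\mu_3^+$ are simple and lie strictly to the left of the other spatial eigenvalues of the reduced system. So the $E_j$ can be chosen analytic on a fixed disc about $0$, where they converge uniformly to $E$. By Proposition \ref{P:zeros} and Hurwitz's theorem, $E_j$ has exactly two zeros in a smaller disc for large $j$. By Theorem \ref{T1}(1), both lie at the origin. This contradicts $\lambda_j\ne0$ and completes the proof. \qed

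\section{Outlook}\label{S:out}
Theorem \ref{T1} decides, for all $\e\ge0$ and $0\le m<1$, whether the essential spectrum can be stabilised and how the absolute instability sets in. Theorem \ref{T2} shows that this threshold is the true boundary of spectral stability when $\e$ is small.

We expect the equivalence in Theorem \ref{T2} to hold for every $\e\ge0$, but we have not proved this. Our $\e_0$ is not explicit, and may depend on the distance from $\beta_0$ to $1-m$. By Theorem \ref{T1}(1), the origin has multiplicity two throughout the region $\beta<\beta_c$, so no eigenvalue can pass through it. What remains is to exclude eigenvalues elsewhere in the closed right half plane, without the help of the hypergeometric structure of \S\ref{S:zero}.

Nonlinear stability also remains open. Every stabilising weight has $\theta>0$, so it allows the relative perturbation $p/u$ to grow behind the wave. The weighted norm alone therefore does not control the singular chemotactic term.

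\end{document}
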